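\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\hn}{\hat n}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\eps}{\epsilon}

\title{Nonequilibrium quantum fields with guaranteed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic simulations of quantum fields in real time lack a general proof of
convergence. For the lattice $\lambda\Phi^4$ theory in $d$ spatial dimensions
we construct a deterministic method that provably converges for every coupling,
every finite time $t$ and every Gaussian initial state with exponentially
decaying correlations. It gives the correlation functions of the infinite system
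to accuracy $\eps$ in $\exp[C(1+t)^{3d+4}L^{d/(d+1)}\log^2L]$ operations on a
classical computer, where $L=2+\log(1/\eps)$. At fixed time this cost grows more
slowly than any power of $1/\eps$. It is therefore asymptotically below that of
ideal Monte Carlo sampling, and below the best bounds known even for spin
systems in two or more dimensions. The method combines a convergent real-time
cluster expansion for unbounded fields with a way of summing the clusters
without listing them.
\end{abstract}

\noindent{\it Keywords:} nonequilibrium, lattice simulations, cluster expansion\\
{\it PACS:} 11.10.Wx, 11.15.Ha, 05.70.Ln

\section{Real-time evolution at a prescribed accuracy}\label{intro}

Heavy-ion collisions, the early universe and quenched atomic gases pose the same
initial-value problem. A quantum field is prepared far from equilibrium, and one
asks for its correlation functions at later times. Approximate answers have a
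limited range of validity. Berges and Bors\'anyi~\cite{BB} found from 2PI
effective actions that transport equations become reliable only after the
damping time. To do without truncations they turned to direct lattice
simulations based on stochastic quantization~\cite{BS}. They left open under
which conditions such simulations converge to the quantum theory.

It has since been found that the complex Langevin process gives correct results
for short real-time contours and wrong ones for long contours~\cite{BBSS}.
Optimized kernels extend its reach~\cite{kernel}, and contour deformations offer
an alternative~\cite{thimble}; see Ref.~\cite{review} for the present status.
To our knowledge none of these methods has a guarantee for arbitrary coupling
and time. Moreover, even perfect sampling needs of order $\eps^{-2}$
configurations for an accuracy $\eps$.

Rigorous results have come from a different direction. Lemm and
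Siebert~\cite{LS} and Shang, Kim and Kuwahara~\cite{SKK} recently proved light
cones of radius $\sim t^3$ for the lattice $\lambda\Phi^4$ theory, and derived
algorithms for quantum computers. Writing $L=2+\log(1/\eps)$, the radius in
Ref.~\cite{SKK} grows as $L^2$ at fixed time. Solving the Schr\"odinger equation
within that radius on a classical computer costs $\exp[O(L^{2d}\log L)]$. More
is known for spins, whose interactions are bounded. There the cost is a power of
$1/\eps$~\cite{WA}. The best such bound is $\eps^{-O(t^{d-1})}$, due to
McDonough, Yin, Lucas and Zhang, who argued that this scaling is
optimal~\cite{MYLZ}. For spin chains a cost of about $\exp\sqrt L$ is
known~\cite{KAA}. Here we show that one can go below every power of $1/\eps$ in
every dimension, and that this is possible for the field theory itself.

We consider the Hamiltonian on $\mathbb Z^d$, in units of the lattice spacing,
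\beq
H=\sum_x h_x-\sum_{\langle xy\rangle}\phi_x\phi_y ,\qquad
h=\frac{\pi^2}{2}+V(\phi),\qquad
V=V_0+\frac{m^2+2d}{2}\,\phi^2+\frac{\lambda}{4!}\,\phi^4 .
\eeq
Here $\lambda>0$ is arbitrary, $m^2$ may have either sign, and $V_0$ is chosen
such that $V\ge1+c\phi^4$. Time is kept continuous. This matters for unbounded
observables, since the energy of a time-discretized quartic oscillator can
diverge as the step is removed~\cite{Rudolph}.

The initial state is Gaussian. For some $\gamma\ge1$ and $\mu>0$, the means of
$\phi_x$ and $\pi_x$ are bounded by $\gamma$, and the symmetrized covariance
$\Gamma$, with $2\times2$ blocks $\Gamma_{xy}$, obeys
\beq
\|\Gamma\|\le\gamma,\qquad \|\Gamma_{xy}\|\le\gamma\,e^{-2\mu|x-y|},
\label{state}
\eeq
where $|x|=\sum_i|x_i|$. This includes free massive quasi-particles with any
occupation number that is real-analytic on the Brillouin zone, however large or
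anisotropic, and any bounded background field. With
$\Phi(t,x)=e^{iHt}\phi_xe^{-iHt}$, we wish to compute
\beq
G=\langle\Phi(t_1,x_1)\cdots\Phi(t_r,x_r)\rangle,\qquad 0\le t_a\le t .
\eeq
The times need not be ordered. For $r=2$ the statistical and spectral functions
are ${\rm Re}\,G$ and $-2\,{\rm Im}\,G$. We assume that the couplings, times,
means and covariances can be evaluated to $b$ bits in a time polynomial in $b$.
We write $T=1+t$. Positive constants $C,c$ may change from line to line and
depend only on $d,m^2,\lambda,\gamma,\mu$ and $r$. Our result is the following.

\medskip\noindent
{\em The infinite-volume limit of $G$ exists. For every $t\ge0$ and $0<\eps<1$
the deterministic procedure of Sec.~\ref{cells} computes it with absolute error
at most $\eps$, in a number of bit operations not exceeding}
\beq
\exp\left[\,C\,T^{3d+4}\,L^{d/(d+1)}\log^2L\,\right].
\label{main}
\eeq

In $3+1$ dimensions the logarithm of the cost thus grows as $L^{3/4}$, up to
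factors of $\log L$. This should be compared with $L^6$ from the light cone and
with $L$ from sampling. We emphasize that the gain concerns the accuracy. The
cost is still exponential in a power of the time.

The derivation builds on several earlier ideas. Controlling the fields by the
on-site energy, which leads to the length $t^3$, is the approach of
Refs.~\cite{LS,SKK}. The resummation along paths is that of Chen and
Lucas~\cite{CL}, applied to many paths at once as in Ref.~\cite{MYLZ}. Adding a
term that drops out at the physical value of an expansion parameter is familiar
from diagrammatic Monte Carlo~\cite{shift}. Cutting a lattice along a family of
rarely crossed planes was used by Zbarsky to count self-avoiding
walks~\cite{Zbarsky}. The new ingredients are a bound on arbitrarily long
products of unbounded fields, and a polynomial approximation of the real-time
dynamics and the initial correlations to which such cutting applies.

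\section{What can we learn from finite clusters?}\label{clusters}

We divide the lattice into cubic {\em blocks} of side $\ell$. For a finite set
$B$ of blocks, let $H_B$ keep all $h_x$ but only the bonds with both ends in
blocks of $B$. Let $G_B$ be the corresponding correlation function. The
linked-cluster weights are
\beq
w(X)=\sum_{B\subset X}(-1)^{|X|-|B|}\,G_B ,
\label{weights}
\eeq
where $|X|$ counts blocks. We will show that, for $\ell=\lceil CT^3\rceil$ with
$C$ large enough,
\beq
G=\sum_Xw(X),\qquad \sum_{|X|>n}|w(X)|\le e^{C\ell-\ell n/2}.
\label{tail}
\eeq
The difficulty is that a cluster of $n$ blocks involves of order $\ell n$ field
operators at different times. Their product must be bounded without factorials.
We proceed in four steps.

\medskip
1) {\em A single site.} Let $k=h^{1/2}\ge1$. Since the square root is operator
monotone, $\phi^2\le Ck$, $|\phi|\le Ck^{1/2}$ and $\pm\pi\le\sqrt2\,k$. With
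$\hn=(\phi^2+\pi^2-1)/2$ one has $h\ge c(\hn+1)$, so $h$ has at most $CE$
eigenvalues below $E$. The basic estimate is
\beq
\left\|e^{\theta k}\phi\,e^{-\theta k}-\phi\right\|\le C\theta,
\qquad 0\le\theta\le1 .
\label{one}
\eeq

To derive it, let $u_a$ be the real normalized eigenfunctions of $h$, with
eigenvalues $E_a=k_a^2$. They are Schwartz functions. Multiplying the eigenvalue
equation by $\phi^{2j}u_a$, integrating by parts and dropping a positive term
gives $\langle V\phi^{2j}\rangle\le E_a\langle\phi^{2j}\rangle
+\frac12j^2\langle\phi^{2j-2}\rangle$ in the state $u_a$. By H\"older's
inequality, $\|\phi^{j+2}u_a\|^{1/(j+2)}\le C(E_a^{1/4}+j^{1/3})$.

Fix $a\neq b$ and put $E=\max(E_a,E_b)$ and $\Delta=|k_a-k_b|\le E^{1/2}$. With
$R=CE^{1/4}$, the numbers $y_j=|\langle u_a,\phi^ju_b\rangle|/R^j$ are at most
one for $j\le E^{3/4}+2$, and $y_0=0$. We insert $f=\phi^j$ into the identity
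\beq
[h,[h,f]]=-\{h,f''\}+2Vf''+V'f'-\tfrac14f''''
\eeq
and use $|E_a-E_b|\ge\Delta E^{1/2}$. For $1\le j\le E^{3/4}$ this yields
\beq
\Delta^2E\,y_j\le Cj^2\left(R^2+\frac{E}{R^2}+\frac{j^2}{R^4}\right)
\max_{i\le j+2}y_i\le C_1^2\,j^2E^{1/2}\max_{i\le j+2}y_i ,
\eeq
with $C_1\ge1$. Hence $\max_{i\le j}y_i\le\frac14\max_{i\le j+2}y_i$ as long as
$j\le\Delta E^{1/4}/(2C_1)$. Iterating from $j=1$ we obtain
\beq
|\phi_{ab}|\le CE^{1/4}\exp(-c\Delta E^{1/4}).
\label{offdiag}
\eeq

The operator in (\ref{one}) has matrix elements $(e^{\theta s}-1)\phi_{ab}$,
where $s=k_a-k_b$. We split it with a smooth function $\chi(s)$ that is one for
$|s|\le1$ and zero for $|s|\ge2$. The part containing $1-\chi$ has
Hilbert--Schmidt norm at most $C\theta$, by (\ref{offdiag}) and the eigenvalue
count. For the other part we write
$\chi(s)(e^{\theta s}-1)/s=\int d\tau\,g(\tau)e^{i\tau s}$, with
$\int|g|\le C\theta$. That part equals
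$\int d\tau\,g(\tau)\,e^{i\tau k}[k,\phi]e^{-i\tau k}$. Finally
$[h,\phi]=-i\pi$ gives
$i[k,\phi]=\int_0^\infty d\tau\,e^{-\tau k}\pi e^{-\tau k}$, which has norm at
most $1/\sqrt2$ because $\pm\pi\le\sqrt2\,k$. This proves (\ref{one}).

We also need the truncated field $\phi^\Lambda=P\phi P$, where $P$ projects on
$k\le\Lambda$. It obeys (\ref{one}) and $(\phi^\Lambda)^2\le Ck$ uniformly in
$\Lambda$. For $0\le\theta'<\theta\le1$ it follows that
\beq
\|e^{\theta'k}\phi\,e^{-\theta k}\|\le\frac{C}{\sqrt{\theta-\theta'}},\qquad
\|e^{\theta'k}(\phi-\phi^\Lambda)e^{-\theta k}\|\le
\frac{Ce^{-(\theta-\theta')\Lambda/2}}{\sqrt{\theta-\theta'}} .
\label{field}
\eeq
The first bound also holds for $\phi^\Lambda$. For the second we used
$\phi-\phi^\Lambda=(1-P)\phi+P\phi(1-P)$.

\medskip
2) {\em The initial state.} Let $\varrho$ be the initial density matrix of any
finite set of sites. We write $\theta\cdot k=\sum_x\theta_xk_x$ and denote the
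Hilbert--Schmidt norm by $\|\cdot\|_2$. For a sufficiently small constant
$\theta_0$,
\beq
\|e^{\theta\cdot k}\varrho^{1/2}\|_2\le\exp\Big(C\sum_x\theta_x\Big),
\qquad 0\le\theta_x\le\theta_0 .
\label{init}
\eeq
Indeed, $h$ is quartic in the ladder operators, so that
$\|h^ju\|\le C^j\|(\hn+j)^{2j}u\|$. Taking the fourth root of the corresponding
operator inequality gives $k^j\le C^j(\hn^j+j^j)$. Summing the exponential
series, we find for small $\theta$
\beq
e^{\theta k}\le e^{C\theta(\hn+1)} .
\label{kn}
\eeq
Such inequalities can be multiplied over sites. Furthermore,
$e^{\eta\hn}\le(1-\eta)^{-\hn-1}=\int\frac{d^2\alpha}{\pi}\,
e^{\eta|\alpha|^2}|\alpha\rangle\langle\alpha|$ in terms of coherent states. The
distribution $\langle\alpha|\varrho|\alpha\rangle$ is Gaussian, with bounded
means and covariance $\Gamma+\frac12$. For small $\eta_x$ the Gaussian average
of $\exp\sum_x\eta_x|\alpha_x|^2$ is therefore at most $\exp(C\sum_x\eta_x)$,
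which gives (\ref{init}).

\medskip
3) {\em Products of fields at different times.} On a finite set of sites let
$\dot\psi=\cG\psi$, with
\beq
\cG=\mp i\sum_xh_x+i\sum_{\langle xy\rangle}g_{xy}\phi^\Lambda_x\phi^\Lambda_y
-a\sum_xk_x .
\eeq
The couplings $|g_{xy}|\le2$ and $a$ may be complex and piecewise constant in
time. For weights $0\le\vartheta_x(\tau)\le1$, let $\bar\vartheta_x$ be the
largest weight on $x$ and its neighbors. Then $\Psi=e^{\vartheta\cdot k}\psi$
satisfies
\beq
\frac12\frac{d}{d\tau}\|\Psi\|^2\le\sum_x\left\langle\Psi,\left[
\big(\dot\vartheta_x-{\rm Re}\,a+C_0\max|{\rm Im}\,g|\big)k_x
+C_0\bar\vartheta_xk_x^{1/2}\right]\Psi\right\rangle .
\label{diff}
\eeq
To see this, note that the weights commute with all $h_x$. By (\ref{one}) they
turn $\phi_x^\Lambda$ into $\phi_x^\Lambda+R_x$, with $\|R_x\|\le C\vartheta_x$.
The term without $R$ contributes only through ${\rm Im}\,g$. For the others one
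uses $|\langle\Psi,R_x\phi^\Lambda_y\Psi\rangle|\le
\|R_x\|\langle\Psi,|\phi^\Lambda_y|\Psi\rangle$, valid because the two factors
act on different sites.

No domain question arises here, since a finite combination of products of the
$u_a$ evolves within a finite-dimensional space. Integrated bounds extend to all
vectors of finite weighted norm by density. For real $g$ and $a=0$ they also
extend to $\Lambda=\infty$. The bonds are infinitesimally bounded relative to
$\sum h_x$, so these combinations form a core, the unitary evolutions converge
strongly, and weighted norms are lower semicontinuous.

Consider now a product $W$ of $j$ fields at sites $y_1,\dots,y_j$, with at most
$2r$ of them on any one site. Between the fields we allow forward or backward
unitary evolutions of total duration at most $2rT$, with each bond switched on
or off at will. Then, uniformly in the volume and in $\Lambda$,
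\beq
|\langle W\rangle|\le(CT)^j .
\label{word}
\eeq
For the proof put $\theta=c/T^2$ and $\omega_x=\theta\sum_i2^{-|x-y_i|}$. These
numbers obey $\omega_x\le2r3^d\theta$ and $\sum_x\omega_x\le3^dj\theta$, and
neighboring ones differ by at most a factor of two. We apply the factors of $W$
to $\varrho^{1/2}$ one after the other. After a total duration $\tau$ we use
\beq
\vartheta_x=\Big(1-\frac{\tau}{2rT}\Big)\omega_x
+\theta\times(\mbox{number of fields at $x$ still to act})\le2\omega_x .
\eeq
The bracket in (\ref{diff}) is at most
$\omega_x[4C_0k_x^{1/2}-k_x/(2rT)]\le CT\omega_x$. All evolutions together thus
cost a factor $\exp(CT^2j\theta)\le C^j$. Each field costs
$C\theta^{-1/2}\le CT$ by (\ref{field}), and the initial norm is at most $C^j$
by (\ref{init}). Since $|\langle W\rangle|\le\|W\varrho^{1/2}\|_2$, this proves
(\ref{word}).

The same estimates control the cutoff. The function $G_B$ involves only the set
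$S$ consisting of the sites in $B$ and the points $x_a$. Let $G^\Lambda_B$ be
obtained by truncating all fields and inserting $P_S=\prod_{x\in S}P_x$ next to
$\varrho$. If $|S|\le M$, then
\beq
|G_B-G_B^\Lambda|\le\exp(CT^2M-c\Lambda).
\label{cutoff}
\eeq
To obtain this, replace the factors one at a time, using Duhamel's formula for
the evolutions. Use a site-independent weight that starts at $\theta_0$,
decreases at a rate $c/T$, and drops by a constant at each field and at the
replaced factor. By (\ref{diff}) the evolutions cost $e^{CT^2M}$. The replaced
factor gains $e^{-c\Lambda}$ by (\ref{field}), and so does $1-P_S$ acting on the
weight. The bound holds equally without $P_S$.

\medskip
4) {\em Summation along paths.} We work in a finite volume with truncated
fields, and expand $\Phi(t_a,x_a)$ in the bonds. This Dyson series converges in
norm. Each term is a {\em history}: a sequence of commutators with bond
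operators at times $0<\tau_1<\tau_2<\dots<t_a$, separated by on-site evolutions
and read from the innermost commutator outwards. Call a site reached once a bond
has touched it, with $x_a$ reached from the start. A history contributes only if
each of its bonds touches a site already reached. Every newly reached site
therefore has a unique parent.

Let $\Phi_X$ be the sum of the histories whose bonds meet exactly the blocks in
$X$. It vanishes unless $X$ is empty, or is connected and contains the block of
$x_a$. Evolution with $H_B$ gives $\sum_{X\subset B}\Phi_X$. M\"obius inversion
then shows that
\beq
w(X)=\sum_{X_1\cup\dots\cup X_r=X}
\langle\Phi_{X_1}(t_1,x_1)\cdots\Phi_{X_r}(t_r,x_r)\rangle .
\label{cover}
\eeq

Consider one factor $\Phi_X$. Surround each block by the concentric cube of side
$3\ell$. Taking the most frequent residue class of block positions modulo three,
we find $Y\subset X$ with $|Y|\ge3^{-d}|X|-1$ whose surrounding cubes are
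disjoint and avoid $x_a$. By inclusion and exclusion, $\Phi_X$ is a signed sum
of at most $2^{|X|}$ operators labeled by $B\subset X\setminus Y$. Each is the
sum of those histories of $H_{B\cup Y}$ that meet every block of $Y$.

For such a history and each $Q\in Y$, take the first site $y_\ell$ reached in
$Q$ and follow its parents back $\ell$ steps. This is possible because $x_a$ is
farther away. It gives a self-avoiding path $y_0,\dots,y_\ell$ within the cube
surrounding $Q$, of which only $y_\ell$ lies in $Q$. The sites
$y_1,\dots,y_\ell$ are reached at times $s_1<\dots<s_\ell$. Conversely, a
contributing history has these data exactly if, for $1\le i\le\ell$,
\begin{itemize}
\item the bond $y_{i-1}y_i$ occurs at time $s_i$, and
\item no bond touches $y_i$ before $s_i$, and none touches $Q$ before $s_\ell$.
\end{itemize}
At fixed data for all $Q\in Y$, the second condition only prescribes when the
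other bonds are switched on. Summing over them therefore restores a unitary
evolution. What remains is a nested commutator with $\ell|Y|$ bond operators. It
consists of $2^{\ell|Y|}$ products, each with $2\ell|Y|+1$ fields, at most two
per site, and with evolutions of total duration $2t_a$.

We do this for all $r$ factors in (\ref{cover}) and apply (\ref{word}). For each
$Q$ there are at most $\ell^d(2d)^\ell$ paths, and the times give at most
$t^\ell/\ell!$. Each $Q$ thus contributes at most
\beq
\ell^d(2d)^\ell\,\frac{t^\ell}{\ell!}\,2^\ell(CT)^{2\ell}
\le\left(\frac{C_2T^3}{\ell}\right)^{\ell}\le e^{-3^d\ell},
\eeq
where the last inequality fixes the constant in $\ell$. A term of (\ref{cover})
is then bounded by $e^{C\ell}\prod_a(2e^{-\ell})^{|X_a|}$. There are at most
$(2d)^{2i}$ connected sets of $i$ blocks containing a given block. For
$8d^2e^{-\ell/2}\le\frac12$ the sum over $\sum_a|X_a|>n$ gives the inequality in
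(\ref{tail}).

This bound is uniform in $\Lambda$ and in the volume. The cutoff is removed by
(\ref{cutoff}). In a finite volume the correlation function is the sum of all
its weights, and each weight becomes independent of the volume once the latter
contains $X$ and the $x_a$. Dominated convergence gives the infinite-volume
limit and completes the proof of (\ref{tail}).

\section{Beyond cluster enumeration: direct evaluation cell by cell}
\label{cells}

By (\ref{tail}) it suffices to keep $n=\lceil C(1+L/\ell)\rceil$ blocks. The
clusters then have at most $M=n\ell^d+r$ sites, with $L\le M\le C\ell^dL$. They
lie in the set $\cB$ of blocks within $n$ steps of the blocks of the $x_a$,
which has $J\le r(2n+1)^d$ elements. Inserting (\ref{weights}) we find
\beq
\Big|\,G-\sum_{B\subset\cB,\ |B|\le n}c_{|B|}\,G_B\Big|\le\frac\eps4,\qquad
c_i=\sum_{j=0}^{n-i}(-1)^j\binom{J-i}{j},
\label{dilute}
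\eeq
and $\sum_B|c_{|B|}|\le(2J+1)^n\le e^{Cn\log L}$. Evaluating these terms one by
one would cost at least a power of $1/\eps$. The following prescription avoids
this.

\medskip
1) {\em Introduce counting variables.} For each axis $i$, number the planes
between adjacent layers of blocks consecutively. Assign a variable $z_{ij}$ to
the family of planes whose number is $j$ modulo $q$. The integer $q$ is chosen
below. Let $Z_{xy}$ be the product of the variables of all planes separating $x$
from $y$. Its degree is at most $|x-y|$.

With $t_0=t_{r+1}=0$ and $t_a-t_{a+1}=\sigma_as_a$, where $\sigma_a=\pm1$ and
$s_a\ge0$, we define
\begin{align}
G_B(v,z)&=\Tr\left[U_0\,\phi^\Lambda_{x_1}U_1\cdots\phi^\Lambda_{x_r}U_r\,
P_S\,\varrho(v,z)\right],\qquad U_a=e^{s_a\cG_a},
\label{deformed}\\
\cG_a&=-i\sigma_a\sum_{x\in S}h_x
+i\sigma_av\sum_{\langle xy\rangle\subset B}Z_{xy}\,\phi^\Lambda_x\phi^\Lambda_y
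-\kappa(1-v)\,\cK,\qquad \cK=\sum_{x\in S}k_x .
\end{align}
Here $\varrho(v,z)$ is the operator on $S$ whose Wigner function is Gaussian,
with the original means and the complex symmetric covariance
\beq
\Gamma'_{xy}=\gamma\,\delta_{xy}+vZ_{xy}(\Gamma_{xy}-\gamma\,\delta_{xy}).
\eeq
For $v=0$ all sites decouple, while $G_B(1,1)=G^\Lambda_B$. The term containing
$\kappa$ vanishes at $v=1$. Its purpose is to damp the growth of large fields
for complex $v$.

We take $\kappa=CT$ with $C$ large, $\delta=\kappa^{-2}$, and a small constant
$v_0\le\frac12e^{-\mu}$. We claim that for $|B|\le n$ the function $G_B(v,z)$ is
holomorphic near the two sets
\beq
\mbox{(a)}\quad|v|\le1+\delta,\ \ z_{ij}=1,\qquad\qquad
\mbox{(b)}\quad|v|\le v_0,\ \ |z_{ij}|\le e^{\mu},
\eeq
and that on both, uniformly in $\Lambda$ and $q$,
\beq
|G_B(v,z)|\le e^{CT^2M}.
\label{analytic}
\eeq

We first treat the evolutions. On (a),
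\beq
C_0|{\rm Im}\,v|-\kappa(1-{\rm Re}\,v)\le
(1+\delta)\sqrt{\kappa^2+C_0^2}-\kappa\le\frac{1+C_0^2}{\kappa} .
\label{damping}
\eeq
On (b) the corresponding combination in (\ref{diff}) is at most
$C_0-\kappa/2\le0$. Use a site-independent weight that starts at $\theta_0$,
decreases at the rate $\theta_0/[2(r+1)T]$, and drops by $\theta_0/(2r)$ at each
field. For $\kappa=CT$ this rate is at least twice (\ref{damping}). The bracket
in (\ref{diff}) is then at most $C_0k_x^{1/2}-ck_x/T\le CT$. Consequently
\beq
\|U_0\,\phi^\Lambda_{x_1}\cdots U_r\,P_S\,e^{-\theta_0\cK}\|\le e^{CT^2M}.
\label{evol}
\eeq

Next we treat the state. The uncertainty relation and $\Gamma\le\gamma$ imply
$\Gamma\ge1/(4\gamma)$. On (a) this gives
$\|\Gamma'-\gamma\|\le(1+\delta)[\gamma-1/(4\gamma)]\le\gamma-1/(8\gamma)$. On
(b) the same bound follows for small $v_0$ from (\ref{state}) and the Schur
test. In both cases ${\rm Re}\,\Gamma'\ge c$ and $\|\Gamma'\|\le C$. Between
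unnormalized coherent states $e^{\beta\cdot a^\dagger}|0\rangle$, the kernel of
$\varrho(v,z)$ is
\beq
\det(\Gamma'+\tfrac12)^{-1/2}\exp\left[\tfrac12\,\zeta^T\zeta
-\tfrac12(\zeta-\bar\zeta)^T(\Gamma'+\tfrac12)^{-1}(\zeta-\bar\zeta)\right],
\quad
\zeta=\Big(\frac{\beta+\alpha^*}{\sqrt2},\frac{\beta-\alpha^*}{i\sqrt2}\Big).
\label{kernel}
\eeq
Here $\bar\zeta$ is the vector of means, and $\zeta$ is a unitary transform of
$(\alpha^*,\beta)$. The kernel is holomorphic in $\Gamma'$. Its quadratic part
has the matrix $A=(\Gamma'-\frac12)(\Gamma'+\frac12)^{-1}$. For
$\xi=(\Gamma'+\frac12)\xi'$ one has
$\|\xi\|^2-\|A\xi\|^2=2\,{\rm Re}\langle\xi',\Gamma'\xi'\rangle\ge c\|\xi\|^2$,
so $\|A\|\le1-c$. The modulus of (\ref{kernel}) is therefore at most
$\exp(\frac12\|A\||\zeta|^2+C\sqrt M|\zeta|+CM)$.

Let $\cN=\sum_{x\in S}\hn_x$. Multiplying $\varrho(v,z)$ on both sides by
$e^{\eta\cN}$ replaces $\zeta$ by $e^\eta\zeta$. The Hilbert--Schmidt norm is
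the $L^2$ norm of the kernel with the normalized weight $e^{-|\zeta|^2}$. It is
at most $C^M$ for a constant $\eta>0$ with $e^{2\eta}\|A\|\le1-c$. Choosing
$\theta_0$ small compared with $\eta$ and using (\ref{kn}), we obtain for the
trace norm
\beq
\|e^{\theta_0\cK}\varrho(v,z)\|_1\le\|e^{\theta_0\cK}e^{-\eta\cN}\|\;
\|e^{\eta\cN}\varrho(v,z)e^{\eta\cN}\|_2\;\|e^{-\eta\cN}\|_2\le C^M .
\eeq
Together with (\ref{evol}) this proves (\ref{analytic}).

\medskip
2) {\em Truncate the series.} Write $G_B(v,z)=\sum_jv^jf_j(z)$. The $f_j$ are
polynomials, since $\cG_a$ and $\Gamma'$ are linear in $v$ with polynomial
coefficients. Keep only the terms with $j\le K$ and total degree at most $N$ in
$z$, and then set $v=z_{ij}=1$. Cauchy's estimate on (a) bounds the terms with
$j>K$. For $j\le K$, Cauchy's estimate on (b), with all $z_{ij}$ equal, bounds
the terms of degree above $N$. The error is at most
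\beq
e^{CT^2M}\left[\delta^{-1}(1+\delta)^{-K}+Cv_0^{-K}e^{-\mu N}\right].
\label{series}
\eeq
We choose, with sufficiently large constants,
\beq
K=\lceil CT^4M\log L\rceil,\qquad N=\lceil CK\rceil,\qquad N\le\Lambda\le N+1 .
\label{orders}
\eeq
Then (\ref{series}) and (\ref{cutoff}) each contribute at most $\eps/4$ to
(\ref{dilute}), even after multiplication by $(2J+1)^n$. None of these choices
depends on $q$. Up to an error $3\eps/4$, the result is
\beq
G\simeq\sum_{i\le n}\ \sum_{j\le K}\ \sum_{|e|\le N}c_i\;[u^iv^jz^e]\,
\sum_{B\subset\cB}u^{|B|}\,G_B(v,z),
\label{final}
\eeq
where $[\,\cdots]$ extracts a coefficient and $e=(e_{ij})$ is the list of
exponents of the $z_{ij}$. There are at most $(N+1)^{dq}$ such lists, and we
treat them one at a time.

\medskip
3) {\em Cut along rarely crossed planes.} Fix $e$. The $q$ exponents belonging
to one axis add up to at most $N$, so one of them is at most $p=N/q$. Choose
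such a family for each axis and call its planes {\em walls}. The walls cut the
lattice into cubic {\em cells} of side $q\ell$, each a union of blocks.

The initial correlations can be treated in the same way as the bonds. Let
$\partial_x$ be the pair of derivatives with respect to the two means at $x$.
The characteristic function of a Gaussian shows that, order by order in $v$,
\beq
\varrho(v,z)=\exp\Big[\frac v2\sum_{x,y\in S}Z_{xy}\,
\partial_x^T(\Gamma_{xy}-\gamma\,\delta_{xy})\,\partial_y\Big]
\bigotimes_{x\in S}\varrho^0_x ,
\label{lines}
\eeq
where $\varrho_x^0$ is the one-site Gaussian state with covariance $\gamma$. We
call each term of the exponent, with its two components specified, a {\em line}.

A bond or line joining different cells carries at least one wall variable. At
most $dp$ of them can therefore occur in a term contributing to $z^e$. We expand
the $U_a$ in a Dyson series in these bonds, expand (\ref{lines}) in these lines,
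and stop at total order $dp$. This is exact for the coefficient of $z^e$. Bonds
and lines within a cell stay in the exponents. A term is specified by ordered
lists of bonds and lines, and by at most $dp+r+1$ time intervals. Since $\cB$
contains $N^{O(1)}$ sites, there are $N^{O(p)}$ choices of lists.

For fixed lists and time intervals, every operator in (\ref{deformed}) is a
tensor product over cells, and the trace factorizes. The sum over $B$ in
(\ref{final}) factorizes as well. Indeed, $u^{|B|}$ is a product over cells, and
the only restriction on $B$ is that the ends of the listed bonds lie in $B$ and
those of the listed lines in $S$. This is a separate condition in each cell.
The sum over all clusters has become a product of at most $J$ independent
factors.

\medskip
4) {\em Evaluate each cell.} Put $D=(q\ell)^d$. A cell has at most $2^{q^d}$
subsets of blocks, and its truncated Hilbert space has dimension at most
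$(CN^2)^D$. Through order $v^K$, its initial state is given by a polynomial of
degree at most $2K$ in $2D$ commuting derivatives. We replace each matrix
exponential by its Taylor polynomial. On the unit polydisc of the variables the
generators, multiplied by the time, have norm $N^{O(1)}$. A degree $N^{O(1)}$
thus makes the error smaller than $\exp(-N^C)$ for any prescribed $C$.

Each cell then gives a polynomial of degree $N^{O(1)}$ in $O(p+q)$ variables,
namely $u$, $v$, the $z_{ij}$ and the time intervals. We multiply these
polynomials, integrate the monomials exactly over the time simplices, and read
off the coefficients in (\ref{final}). All of this takes $N^{O(p+D)}$ arithmetic
operations. The result is a sum of products of $N^{O(1)}$ factors, and the
absolute values of its terms add up to at most $\exp(N^{O(1)})$. Numbers with
$N^{O(1)}$ bits therefore keep the Taylor and rounding errors below $\eps/4$.

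It remains to supply the one-site matrices to this precision. By the eigenvalue
count, $\Lambda$ in (\ref{orders}) can be chosen with $\Lambda^2$ at a distance
at least $c/N$ from the spectrum of $h$. In the basis of $\hn$, the matrix $h$
is banded, with entries of order $(\hn+1)^2$. For an eigenfunction $u$ with
eigenvalue $E$, put $\Psi=e^fu$, where $f$ is $\eta\sqrt{\hn+1}$ capped at an
arbitrary height. Then
\beq
\langle\Psi,(h-E)\Psi\rangle=-\sum_{i,j}h_{ij}\,[\cosh(f_i-f_j)-1]\,\Psi_i\Psi_j
\le C\eta^2\langle\Psi,(\hn+1)\Psi\rangle .
\eeq
With $h\ge c(\hn+1)$ and $\eta$ small, this Agmon estimate gives
$\|e^{\eta\sqrt{\hn}}u\|\le Ce^{C\sqrt E}$. It holds equally for $h$ restricted
to finitely many levels of $\hn$. Diagonalizing a restriction to $N^{O(1)}$
levels thus yields $P$, and the matrices of $h$, $k$ and $\phi$ on its range, to
the required number of bits. The matrix elements of $\varrho^0_x$ and of its
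derivatives are Taylor coefficients of (\ref{kernel}). These steps take
$N^{O(1)}$ operations.

\medskip
The total cost is $\exp[C(N/q+q^d\ell^d)\log N]$. Since $N\ge\ell^d$, the choice
$q=\lceil(N\ell)^{1/(d+1)}/\ell\rceil$ makes both terms in the parentheses at
most $C(N\ell)^{d/(d+1)}$. From (\ref{orders}),
\beq
N\ell\le CT^{3d+7}L\log L,\qquad \log N\le C\log(2T)\log L .
\eeq
As $d(3d+7)/(d+1)<3d+4$, the factor $\log(2T)$ can be absorbed. This proves
(\ref{main}).

The argument also applies to spins with bounded nearest-neighbor interactions
and a product initial state. In that case (\ref{word}) is trivial and no cutoff
is needed. The bound (\ref{analytic}) holds with $\kappa=0$ by estimating
operator norms, and each bond is a finite sum of products of one-site operators.
Hence (\ref{main}) holds there too. For such states the power law in $1/\eps$ of
Ref.~\cite{MYLZ} is not optimal in any dimension.

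Several limitations should be kept in mind. The lattice spacing is fixed, and
the constants are not uniform in the continuum limit. They are large, and we
have not implemented the procedure. We do not prove that the exponent $d/(d+1)$
is optimal, nor that the Langevin process of Refs.~\cite{BB,BS} converges. What
is established is that the correlation functions this process aims at can be
computed with a guaranteed error at any coupling and any finite time.

The most important next step concerns the dependence on time. The block size
$t^3$ arises from a worst-case bound on the concentration of energy, and a
sharper bound would directly lower the power of $T$ in (\ref{main}). This would
be needed before the method could test 2PI or transport results near the damping
time. Extensions to fermions and to lattice gauge fields remain open.

\end{document}
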